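\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfH}{\mathsf H}

\begin{document}

\title[The sliding droplet model]{On the sliding droplet model:\\
A direct proof of well-posedness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-static model for a viscous droplet on an inclined plane is
considered. Guidotti and Walker showed that, for small inclines, it is
locally well-posed and its translating circular solutions are
exponentially stable. Both theorems are derived here from one estimate
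for the Poisson kernel and the contraction principle, without
localization, spectral perturbation, or abstract parabolic theory. It
is also shown that every initial shape has a finite critical incline
which separates well-posedness from linear ill-posedness.
\end{abstract}

\maketitle

\section{Introduction}

In the quasi-static approximation, a viscous droplet on an inclined
plane is described by the region $\Omega(t)\subset\R^2$ that it wets
and by its height $u(t,\cdot)$ above this region. With
$\Gamma(t)=\partial\Omega(t)$, these unknowns are subject to
\begin{alignat}{2}
 -\Delta u&=\mu x^1+\lambda\qquad&&\text{in }\Omega(t),\label{d1}\\
 u&=0&&\text{on }\Gamma(t),\label{d2}\\
 \int_{\Omega(t)}u\,dx&=\cV,\label{d3}\\
 V&=F(-\partial_\nu u)\qquad&&\text{on }\Gamma(t),\label{d4}\\
 \Gamma(0)&=\Gamma_0.\label{d5}
\end{alignat}
Here $x^1$ is the downhill coordinate, with unit vector $e_1$, and
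$\mu\ge0$ is proportional to the sine of the inclination. The number
$\lambda=\lambda(t)$ is determined by the prescribed volume $\cV>0$.
The outer unit normal and the normal velocity of $\Gamma(t)$ are
denoted by $\nu$ and $V$, and $q=-\partial_\nu u$ represents the
contact angle. We assume throughout that
\[
 F\in C^3(\R,\R),\qquad F'>0.
\]

The model goes back to \cite{Gr} for $\mu=0$ and to \cite{BCP} for
$\mu>0$. On a horizontal plane, classical solutions were constructed in
\cite{EG}, and the stability of circles was studied in \cite{FK,PG1}.
One-dimensional sliding drops are treated in \cite{KM}.

On the disk of radius $R$ about the origin, \eqref{d1}--\eqref{d3} is
solved by
\begin{equation}\label{disk}
 u=\Big(\frac{\mu x^1}{8}+\frac{2\cV}{\pi R^4}\Big)(R^2-|x|^2),
 \qquad q=\frac{\mu R^2}{4}\cos\theta+\frac{4\cV}{\pi R^3},
\end{equation}
where $\theta$ is the polar angle. For an affine law
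\begin{equation}\label{affine}
 F(q)=aq-b,\qquad a,b>0,
\end{equation}
this yields the solution found in \cite{BCP}, a disk of radius $R_0$
which slides with velocity $v_0e_1$, where
\begin{equation}\label{R0}
 R_0=\Big(\frac{4\cV a}{\pi b}\Big)^{1/3},\qquad
 v_0=\frac{\mu aR_0^2}{4}.
\end{equation}

The work closest to the present one is that of Guidotti and Walker
\cite{GW}. It has two main theorems. The first
\cite[Theorem 3.8]{GW} states that \eqref{d1}--\eqref{d5} is well-posed
in little H\"older spaces for small $\mu$ and linearly ill-posed for
large $\mu$. Its proof uses the domain variations of \cite{PG2}, a
localization argument for the generation of an analytic semigroup, and
the abstract theory of \cite{Lun}. The second \cite[Theorem 4.5]{GW}
states that the sliding disk is exponentially stable for small $\mu$.
Its proof uses the variation of Green's function, a tridiagonal Fourier
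representation of the linearization, spectral perturbation theory, a
nonlinear splitting of the equation, and the principle of linearized
stability. More recent approaches to related problems
\cite{MW1,MW2} also rest on abstract parabolic theory.

The purpose of this paper is to give simpler proofs of both theorems
(see Theorems~\ref{T1} and~\ref{T2}). They are based on three
observations. First, operators of lower order form a closed set, so the
linearization has to be computed for smooth curves only. Second, if
$\Gamma_0$ is traversed with speed proportional to $qF'(q)$, the leading
part of the linearization is a \emph{constant} multiple of
$|\partial_\theta|$. Nothing is then left to localize. Third, if the
center of the coordinates moves with a velocity proportional to the
first Fourier mode of the perturbation, the zero eigenvalue caused by
translations becomes negative. Stability is then an open condition, and
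it suffices to linearize at $\mu=0$. In this way both theorems reduce to
contraction arguments based on the same elementary estimate,
Lemma~\ref{Llin}.

The assertion of ill-posedness needs a new argument, since the one in
\cite{GW} relies on a sign property of $q$ which fails for disks (see
Remark~\ref{Rem}). It is supplied by Proposition~\ref{Pcrit}, and it
shows that well-posedness and ill-posedness are separated by a single
value of $\mu$.

Several ingredients are borrowed. The coordinates induced by a
transversal flow are those of \cite{PG2,GW}, and the spectrum at
$\mu=0$ is known from \cite{PG1}. Lemma~\ref{Lhad} is Hadamard's
classical variation formula. Lemmas~\ref{Llin} and~\ref{Lpic} are a
concrete instance of the method of Da Prato and Grisvard \cite{DG}.
Choosing a parametrization in which the leading term is a Fourier
multiplier is the idea of the small scale decomposition of \cite{HLS};
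it is combined with H\"older estimates for the Poisson kernel in
\cite{MRS}. The moving center is a variant of the freezing method
\cite{BT} in which the phase condition is replaced by a damping term,
in the manner of \cite{Bau}.

\section{Reformulation}\label{Sec2}

Fix $\alpha\in(0,1)$ and let $buc^{k+\alpha}$ be the closure of the
smooth functions in the H\"older space $C^{k+\alpha}$. With
$\T=\R/2\pi\mathbb Z$ we set
\[
 X=buc^{1+\alpha}(\T),\qquad Y=buc^{2+\alpha}(\T).
\]
Both are Banach algebras. A prime on a function of $\theta\in\T$ stands
for $\partial_\theta$, and a dot for $\partial_t$. Besides the maximum
principle and Hopf's lemma, we use three classical facts.
\begin{itemize}
\item[(i)] The Hilbert transform
$\sfH h(\theta)=\frac1{2\pi}\,\mathrm{pv}\!\int_\T
\cot\frac{\theta-\phi}{2}\,h(\phi)\,d\phi$ is bounded on $X$ and on $Y$
(Privalov, see \cite[Chapter III]{Zyg}). Thus
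$\Lambda=\partial_\theta\sfH$ belongs to $\cL(Y,X)$. It has the symbol
$|n|$ and is the Dirichlet-to-Neumann operator of the unit disk.
\item[(ii)] On a bounded $C^{2+\alpha}$ domain, $-\Delta$ is an
isomorphism from the space $C^{2+\alpha}_0$ of $C^{2+\alpha}$ functions
vanishing on the boundary onto $C^\alpha$. For smooth domains and data,
the solution is smooth up to the boundary
\cite[Theorems 6.14, 6.19]{GT}.
\item[(iii)] The Riemann map of a smooth Jordan domain extends to a
smooth diffeomorphism of the closures \cite[Theorems 3.5, 3.6]{Pom}.
\end{itemize}

Let $\cU\subset Y^2$ be the open set of counterclockwise embeddings
$\gamma:\T\to\R^2$, and let $\Omega_\gamma$ be the domain enclosed by
$\gamma$. Functions on the curve, such as $q$, $\nu$, and the unit
tangent $\tau$, are viewed as functions on $\T$ by means of $\gamma$. We
denote by $\psi>0$ the solution of $-\Delta\psi=1$ in $\Omega_\gamma$
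with zero boundary values.

\begin{prop}\label{Psmooth}
For $\mu\in\R$ and $\gamma\in\cU$, problem \eqref{d1}--\eqref{d3} has a
unique solution $(u,\lambda)\in buc^{2+\alpha}(\Omega_\gamma)\times\R$.
The contact angle $q=q_\mu(\gamma)$ is a smooth function of
$(\mu,\gamma)\in\R\times\cU$ with values in $X$, and it does not change
when $\gamma$ is translated.
\end{prop}

\begin{proof}
By (ii) and $\int\psi>0$, the map
$(u,\lambda)\mapsto(-\Delta u-\lambda,\int u)$ is an isomorphism from
$C_0^{2+\alpha}\times\R$ onto $C^\alpha\times\R$. This gives unique
solvability in $C^{2+\alpha}$. A translation only changes $\lambda$.

Fix $\gamma_0\in\cU$ and an extension operator
$E\in\cL(Y,buc^{2+\alpha}(\R^2))$ with $(Ek)\circ\gamma_0=k$. For
$\gamma$ near $\gamma_0$, the map $\Phi=\mathrm{id}+E(\gamma-\gamma_0)$
is a diffeomorphism of $\R^2$ taking $\Omega_{\gamma_0}$ onto
$\Omega_\gamma$. With $\tilde u=u\circ\Phi$, the pair
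$(\tilde u,\lambda)$ solves a linear system on $\Omega_{\gamma_0}$ whose
coefficients and data are polynomials in $\mu$, $\Phi$, $(D\Phi)^{\pm1}$,
and $D^2\Phi$. As operator inversion is smooth, so are the maps sending
$(\mu,\gamma)$ to $(\tilde u,\lambda)\in C_0^{2+\alpha}\times\R$ and to
\begin{equation}\label{q}
 q=-\nu\cdot\big((D\Phi)^{-\mathsf T}\nabla\tilde u\big)\circ\gamma_0
 \in C^{1+\alpha}(\T).
\end{equation}
If $\gamma$ is smooth, then so is $u$, and hence
$\tilde u\in buc^{2+\alpha}$ and $q\in X$. By density this holds for all
$\gamma$ near $\gamma_0$, including $\gamma_0$ itself.
\end{proof}

The next result identifies the critical incline. Its finiteness is
needed only for the assertion of ill-posedness.

\begin{prop}\label{Pcrit}
For each $\gamma\in\cU$ there is $\mu_*\in(0,\infty)$, depending only on
$\Omega_\gamma$ and $\cV$, such that $\min q_\mu>0$ for
$0\le\mu<\mu_*$ and $\min q_\mu<0$ for $\mu>\mu_*$.
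\end{prop}

\begin{proof}
Write $\Omega=\Omega_\gamma$. By linearity,
$u=\cV\psi/\!\int\psi+\mu w$, where, after a translation,
\[
 -\Delta w=y:=x^1\ \text{ in }\Omega,\qquad
 w=0\ \text{ on }\partial\Omega,\qquad \int_\Omega w=0.
\]
Thus $q_\mu=q_0-\mu\partial_\nu w$, and $q_0>0$ by Hopf's lemma. It only
remains to show that $\partial_\nu w$ is positive somewhere. Suppose
that $\partial_\nu w\le0$.

For an open set $O$ let $O_\pm=O\cap\{\pm y>0\}$. If $O$ is bounded and
of class $C^2$, and $f\in C^2(\overline O)$ satisfies $f=0$ and
$\partial_\nu f\le0$ on $\partial O$, then Green's formula with the test
function $\max(\pm y,0)^2$ gives
\begin{equation}\label{green}
 2\int_{O_\pm}f\ge\int_{O_\pm}y^2\Delta f.
\end{equation}
On $D=\{w<0\}$ let $s=(-w)^{1/3}$, so that $\Delta(s^3)=y$, and set
\[
 S=\int_{D_+}s^3,\qquad Z=\int_{\Omega_-}|y|^3.
\]
We have $Z>0$, for otherwise $w>0$ by the maximum principle. From
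$\int w=0$ and \eqref{green} we get
$S\ge-\int_{\Omega_+}w=\int_{\Omega_-}w\ge Z/2$. We now show that
$S<Z/2$.

Let $\epsilon\downarrow0$ through regular values of $s^3$, and put
$O=\{s^3>\epsilon\}$. Inequality \eqref{green} for $f=s^3-\epsilon$
gives $\int_{D_+}y^3\le2S$ in the limit. The field
$s^2\nabla(s^3)+y(s^3-\epsilon)e_1$ has nonpositive flux through
$\partial O$, and its divergence is
\[
 s^3-\epsilon+ys^2+6s^3|\nabla s|^2+3ys^2\partial_1s\ge P-\epsilon,
 \qquad P:=s^3+ys^2-\tfrac38y^2s.
\]
Hence $\int_DP\le0$. On the other hand,
\begin{alignat*}{2}
 P&=s^3+y\big(s-\tfrac3{16}y\big)^2-\tfrac9{256}y^3&&\text{on }D_+,\\
 P&=s\big(s-\tfrac34|y|\big)^2
   +\tfrac12|y|\big(s-\tfrac{15}{16}|y|\big)^2
   -\tfrac{225}{512}|y|^3\qquad&&\text{on }D_-.
\end{alignat*}
Therefore $(1-\frac9{128})S\le\frac{225}{512}Z$, that is,
$S\le\frac{225}{476}Z<Z/2$. This is a contradiction.
\end{proof}

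We describe curves near $\Gamma_0$ as in \cite{GW}. Let $\Gamma_0$ be a
simple closed curve of class $buc^{2+\alpha}$ with normal $\nu_0$ and a
parametrization $\gamma_0\in\cU$. Let $\xi$ be a smooth, compactly
supported vector field on $\R^2$ with $\xi\cdot\nu_0>0$ on $\Gamma_0$,
and let $\varphi$ be its flow. By mollifying an extension of $\nu_0$,
one can make $\xi|_{\Gamma_0}$ arbitrarily close to $\nu_0$ in
$buc^{1+\alpha}$. For small $\rho\in Y$ put
\[
 \gamma_\rho(\theta)=\varphi\big(\gamma_0(\theta),\rho(\theta)\big),
 \qquad \Gamma_\rho=\gamma_\rho(\T),
\]
and let $\nu_\rho$ be the normal of $\Gamma_\rho$. Since
$\Gamma_{\rho(t)}$ has normal velocity
$\dot\rho\,\xi(\gamma_\rho)\cdot\nu_\rho$, system
\eqref{d1}--\eqref{d5} takes the form
\begin{equation}\label{rhoev}
 \dot\rho=G(\rho):=\frac{F(q_\mu(\gamma_\rho))}
 {\xi(\gamma_\rho)\cdot\nu_\rho},\qquad\rho(0)=0.
\end{equation}
By Proposition~\ref{Psmooth} and $F\in C^3$, the map $G$ is of class
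$C^1$ from a neighborhood of $0$ in $Y$ into $X$. If $\rho$ is regarded
as a function on $\Gamma_0$, neither this equation nor the spaces $X$
and $Y$ depend on $\gamma_0$. We are therefore free to choose
$\gamma_0$.

\section{The Evolution Equation and its Linearization}\label{Sec3}

We say that $K\in\cL(Y,X)$ is of \emph{lower order} if for every
$\epsilon>0$ there is $C_\epsilon$ with
\[
 \|Kh\|_X\le\epsilon\|h\|_Y+C_\epsilon\|h\|_X,\qquad h\in Y.
\]
These operators form a closed subspace of $\cL(Y,X)$, which contains
$\cL(X)$ and is invariant under multiplication by functions in $X$.
Equality up to an operator of lower order is written $\equiv$.

\begin{lem}\label{Lhad}
If $\gamma\in\cU$ is smooth and $k\in Y^2$, then
\[
 Dq_\mu(\gamma)k=-\partial_\nu u_1-\nu^{\mathsf T}D^2u\,k,
\]
where $u_1$ and the constant $\lambda_1$ are determined by
\[
 -\Delta u_1=\lambda_1\ \text{ in }\Omega_\gamma,\qquad
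 u_1=q\,k\cdot\nu\ \text{ on }\partial\Omega_\gamma,\qquad
 \int_{\Omega_\gamma}u_1=0.
\]
\end{lem}

\begin{proof}
Use the proof of Proposition~\ref{Psmooth} with base curve $\gamma$, and
differentiate along $\gamma+\epsilon k$ at $\epsilon=0$. Let
$(\tilde u_1,\lambda_1)$ be the derivative of $(\tilde u,\lambda)$, and
put $u_1=\tilde u_1-\nabla u\cdot Ek$. Inside $\Omega_\gamma$ this is the
derivative of $u=\tilde u\circ\Phi^{-1}$, so $-\Delta u_1=\lambda_1$. On
the boundary, $\tilde u_1=0$ and $\nabla u=-q\nu$. The identity
$\int\tilde u\det D\Phi=\cV$ gives
$0=\int(\tilde u_1+u\operatorname{div}Ek)=\int u_1$. Finally, in
\eqref{q} the derivative of $(D\Phi)^{-\mathsf T}\nabla\tilde u$ is
$\nabla u_1+D^2u\,Ek$, while that of $\nu$ is tangential and thus
orthogonal to $\nabla u$.
\end{proof}

\begin{prop}\label{Pprin}
With $N=\xi\circ\gamma_0$, and with $q,\nu,\tau$ evaluated on
$\Gamma_0$,
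\begin{equation}\label{DG}
 DG(0)h\equiv-\kappa\Lambda h+\beta h',\qquad
 \kappa=\frac{qF'(q)}{|\gamma_0'|},\qquad
 \beta=\frac{F(q)\,N\cdot\tau}{|\gamma_0'|\,N\cdot\nu}.
\end{equation}
\end{prop}

\begin{proof}
The derivative of $\gamma_\rho$ at $\rho=0$ in direction $h$ is $hN$,
and that of $\nu_\rho$ is $-\big((hN)'\cdot\nu\big)\tau/|\gamma_0'|$.
Differentiating the denominator in \eqref{rhoev} therefore contributes
$\beta h'$ and a multiplication operator on $X$. It remains to prove
that
\begin{equation}\label{Dq}
 Dq_\mu(\gamma)(hN)\equiv-\frac{q\,N\cdot\nu}{|\gamma'|}\,\Lambda h
 \qquad\text{for all }\gamma\in\cU,\ N\in Y^2.
\end{equation}
Both sides depend continuously on $(\gamma,N)$ in the norm of
$\cL(Y,X)$. Since the operators of lower order form a closed set, we may
assume that $\gamma$ and $N$ are smooth.

Then $m=q\,N\cdot\nu$ is smooth. In Lemma~\ref{Lhad} we have
$u_1=U+\lambda_1\psi$, where $U$ is harmonic with boundary values $mh$,
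and $|\lambda_1|\le C\|h\|_\infty$ by the maximum principle. So
$Dq_\mu(\gamma)(hN)\equiv-\partial_\nu U$. By (iii),
$\gamma=f(e^{i\chi})$ for the Riemann map $f$ and a smooth
diffeomorphism $\chi$ of $\T$. Applying (i) to $U\circ f$ and changing
variables, we find
\[
 |\gamma'|\,\partial_\nu U=\partial_\theta\,\frac1{2\pi}\,
 \mathrm{pv}\!\int_\T\cot\frac{\chi(\theta)-\chi(\phi)}{2}\,
 \chi'(\phi)m(\phi)\,h(\phi)\,d\phi.
\]
The kernel has the same simple pole as
$m(\theta)\cot\frac{\theta-\phi}2$, so their difference is smooth on
$\T^2$. Hence
$|\gamma'|\partial_\nu U\equiv(m\sfH h)'\equiv m\Lambda h$, which is
\eqref{Dq}.
\end{proof}

For $\chi=\mathrm{id}$ the last step shows that
\begin{equation}\label{comm}
 \Lambda(mh)\equiv m\Lambda h\qquad\text{for smooth }m.
\end{equation}
We come to the one estimate on which existence and stability both rest.

\begin{lem}\label{Llin}
Let $A$ be a Fourier multiplier whose symbol $A_n=A_{-n}$ is positive
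and equals $c|n|+d$ for large $|n|$, where $c>0$ and $d\in\R$. There is
$M\ge1$ such that, for all $T>0$, $h_0\in Y$, and $g\in C([0,T],X)$, the
problem
\[
 \dot h+Ah=g,\qquad h(0)=h_0
\]
has a unique solution $h\in C([0,T],Y)\cap C^1([0,T],X)$. With
$\|g\|=\max_t\|g(t)\|_X$, it satisfies
\[
 \|h(t)\|_Y\le M\big(\|h_0\|_Y+\|g\|\big),\qquad
 \|h(t)\|_X\le M\big(\|h_0\|_X+T\|g\|\big).
\]
\end{lem}

\begin{proof}
Let $k_s(\theta)=\frac1{2\pi}\sum_ne^{-sA_n}e^{in\theta}$ and
$0<\delta<\min A_n$. Then, for $j=1,2$ and $s>0$,
\begin{equation}\label{kernel}
 \int_{-\pi}^\pi|k_s|\,d\theta\le Ce^{-\delta s},\qquad
 \int_{-\pi}^\pi|\partial_\theta^jk_s|\,|\theta|^\alpha\,d\theta
 \le Cs^{\alpha-j}e^{-\delta s}.
\end{equation}
For $s\ge1$ this is read off from the series. For $s\le1$ it follows by
scaling, because $k_s$ is $e^{-ds}$ times the periodization of the
Poisson kernel $cs/(\pi(c^2s^2+\theta^2))$, plus a trigonometric
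polynomial of fixed degree with bounded coefficients.

Taking Fourier coefficients shows that the only possible solution is
\[
 h(t)=k_t*h_0+\int_0^tk_s*g(t-s)\,ds.
\]
It is a solution if the data contain only finitely many Fourier modes,
which we assume for the moment. The first bound in \eqref{kernel} gives
the estimate in $X$. It also bounds $k_t*h_0$ in $Y$, and the integral
in $X$ by $C\|g\|$. The second derivative of the integral is
$\int_0^tI_s\,ds$ with $I_s=k_s'*g'(t-s)$. As $k_s'$ and $k_s''$ have
mean zero, \eqref{kernel} yields
\[
 \|I_s\|_\infty\le Cs^{\alpha-1}e^{-\delta s}\|g\|,\qquad
 \|I_s'\|_\infty\le Cs^{\alpha-2}\|g\|.
\]
So $\int_0^tI_s\,ds$ is bounded by $C\|g\|$, and its increments over a
distance $\eta$ are at most
\[
 C\|g\|\int_0^\infty\min(s^{\alpha-1},\eta s^{\alpha-2})\,ds
 \le C\|g\|\,\eta^\alpha.
\]
This proves the estimate in $Y$. General data are the limits of their
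Fej\'er means in $Y$ and in $C([0,T],X)$, and the two estimates together
with $\dot h=g-Ah$ allow us to pass to the limit.
\end{proof}

\begin{lem}\label{Lpic}
Let $A$ and $M$ be as in Lemma~\ref{Llin}. Let $G$ be any $C^1$ map from
a neighborhood of $0$ in $Y$ into $X$ such that
\[
 DG(0)\equiv-A+B,\qquad\|B\|_{\cL(Y,X)}\le\frac1{8M}.
\]
Then there is an open ball $\cO$ about $0$ in $Y$ such that, for each
$\rho_0\in\cO$, the problem $\dot\rho=G(\rho)$, $\rho(0)=\rho_0$ has a
unique maximal solution in $C([0,T_0),\cO)\cap C^1([0,T_0),X)$. On
compact subintervals of $[0,T_0)$, the solution depends on $\rho_0$ in a
locally Lipschitz manner.
\end{lem}

\begin{proof}
Put $Q=G+A$. By the mean value theorem, there are a ball $\cO$ and
$C_0>0$ with
\[
 \|Q(\rho)-Q(\tilde\rho)\|_X\le\frac{|\rho-\tilde\rho|}{4M}
 \quad\text{on }\cO,\qquad\text{where }|h|:=\|h\|_Y+C_0\|h\|_X.
\]
Let $T\le1/C_0$ and $|h|_T=\max_{[0,T]}|h(t)|$. For
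$\rho\in C([0,T],\cO)$ let $\Psi(\rho_0,\rho)$ be the solution of
$\dot h+Ah=Q(\rho)$, $h(0)=\rho_0$. Lemma~\ref{Llin} gives
\begin{equation}\label{contr}
 |\Psi(\rho_0,\rho)-\Psi(\tilde\rho_0,\tilde\rho)|_T
 \le M|\rho_0-\tilde\rho_0|+\tfrac12|\rho-\tilde\rho|_T.
\end{equation}
Choose $r>0$ with $\{|\rho-\rho_0|\le r\}\subset\cO$, and regard
$\rho_0$ as a constant function of time. Since $\Psi(\rho_0,\rho_0)$ is
continuous in $Y$ and starts at $\rho_0$, we have
$|\Psi(\rho_0,\rho_0)-\rho_0|_T\le r/4$ for small $T$. By \eqref{contr},
$\Psi(\tilde\rho_0,\cdot)$ is then a contraction of the ball
$\{|\rho-\rho_0|_T\le r\}$ into itself whenever
$|\tilde\rho_0-\rho_0|\le r/(4M)$. Thus solutions exist for a locally
uniform time. Also by \eqref{contr}, any two solutions satisfy
$|\rho-\tilde\rho|_T\le2M|\rho_0-\tilde\rho_0|$ for $T\le1/C_0$.
Repeating these two steps along the orbit proves the lemma.
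\end{proof}

We can now prove the first main result.

\begin{thm}\label{T1}
Let $\Gamma_0$ be a simple closed curve of class $buc^{2+\alpha}$, and
let $\mu_*\in(0,\infty)$ be its critical incline from
Proposition~\ref{Pcrit}.
\begin{itemize}
\item[(a)] Let $0\le\mu<\mu_*$, and let $\xi|_{\Gamma_0}$ be
sufficiently close to $\nu_0$ in $buc^{1+\alpha}$. Then
\eqref{d1}--\eqref{d5} is well-posed. More precisely, there is an open
ball $\cO$ about $0$ in $buc^{2+\alpha}(\Gamma_0)$ and a unique maximal
solution $\Gamma(t)=\Gamma_{\rho(t)}$ with
\[
 \rho\in C\big([0,T_0),\cO\big)\cap
 C^1\big([0,T_0),buc^{1+\alpha}(\Gamma_0)\big),\qquad
 u(t,\cdot)\in buc^{2+\alpha}(\Omega(t)).
\]
The same holds for every initial value $\rho(0)\in\cO$, with locally
Lipschitz dependence on $\rho(0)$.
\item[(b)] For $\mu>\mu_*$ the system is linearly ill-posed: no
extension of $DG(0)$ generates a strongly continuous semigroup on
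$buc^{1+\alpha}(\Gamma_0)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The function $qF'(q)\in buc^{1+\alpha}(\Gamma_0)$ is positive.
Define the parameter $\theta$ in terms of arc length $s$ by
\[
 \frac{d\theta}{ds}=\frac{c}{qF'(q)},
\]
with $c>0$ chosen so that the period is $2\pi$. The resulting
parametrization $\gamma_0$ lies in $\cU$, and in \eqref{DG} it gives
$\kappa=c$. Let $M$ belong to $A=c\Lambda+1$. Then
$DG(0)\equiv-A+\beta\partial_\theta$, and $\beta\to0$ in $X$ as
$N\to\nu_0$ in $X^2$. So Lemma~\ref{Lpic} applies to \eqref{rhoev}. The
regularity of $u$ is contained in Proposition~\ref{Psmooth}.

(b) Now $\kappa(\theta_0)<0$ for some $\theta_0$. If an extension of
$L=DG(0)$ were a generator, then, after complexification,
\begin{equation}\label{HY}
 \operatorname{Re}\zeta\,\|h\|_X\le C\|(\zeta-L)h\|_X
 \qquad\text{for $h\in Y$ and large }\operatorname{Re}\zeta.
\end{equation}
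For fixed $f\in X$, the upper and lower limits of
$n^{-1-\alpha}\|fe^{in\theta}\|_X$ as $n\to\infty$ are comparable to
$\|f\|_\infty$, with constants depending only on $\alpha$. (Use the
product rule, and for the lower bound compare points at distance
$\pi/n$.) Take $h=\eta e^{in\theta}$ with $\eta$ smooth, and put
$m=-\kappa+i\beta$. Since $\|h\|_Y=O(n^{2+\alpha})$ and
$\|h\|_X=O(n^{1+\alpha})$, formulas \eqref{DG} and \eqref{comm} give
$Lh=nmh+o(n^{2+\alpha})$ in $X$. Insert $\zeta=nm(\theta_0)$ into
\eqref{HY}, divide by $n^{2+\alpha}$, and let $n\to\infty$. The result
is
\[
 |\kappa(\theta_0)|\,\|\eta\|_\infty\le
 C\|(m-m(\theta_0))\eta\|_\infty
\]
with $C$ independent of $\eta$. This fails if $\eta\ne0$ is supported
close enough to $\theta_0$.
\end{proof}

\begin{rem}\label{Rem}
Theorem~\ref{T1} contains \cite[Theorem 3.8]{GW}, with $\mu_0=\mu_*$ and
any $\mu_1>\mu_*$. In \cite[Proposition 2.1, Theorem 3.7]{GW},
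ill-posedness is deduced from the stronger claims that, for large $\mu$,
one has $q<0$ on all of $\Gamma_0$ and $-DG(0)$ generates an analytic
semigroup. These cannot hold in general. By \eqref{disk}, $q$ is
positive at the front of a disk for every $\mu\ge0$, and the proof of
{\rm(b)} then shows that $-DG(0)$ is not a generator.
\end{rem}

\section{Stability of Translating Circular Solutions}

From now on $F$ is given by \eqref{affine}, $R_0$ and $v_0$ are as in
\eqref{R0}, and $c=b/R_0$.

\subsection{Reformulation}

We use the polar coordinates
\[
 \nu_0=(\cos\theta,\sin\theta),\qquad
 \gamma_\rho=(R_0+\rho)\nu_0,\qquad\Gamma_\rho=\gamma_\rho(\T).
\]
The curves $tv_0e_1+\Gamma_{\rho(t)}$ solve \eqref{d1}--\eqref{d4} if
and only if
\begin{equation}\label{H}
 \dot\rho=H_\mu(\rho):=
 \frac{F(q_\mu(\gamma_\rho))-v_0e_1\cdot\nu_\rho}{\nu_0\cdot\nu_\rho}.
\end{equation}
The map $(\mu,\rho)\mapsto H_\mu(\rho)\in X$ is smooth for small
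$\rho\in Y$, and $H_\mu(0)=0$ for all $\mu$ by \eqref{disk}.

We now let the center follow the droplet. That is, we seek the solution
in the form $\Gamma_{\rho(t)}=z(t)+\Gamma_{\sigma(t)}$, where
\begin{equation}\label{z}
 \dot z=c\,\ell(\sigma),\qquad z(0)=0,\qquad
 \ell(\sigma):=\frac1\pi\int_\T\sigma\nu_0\,d\theta.
\end{equation}
This adds $\dot z\cdot\nu_\sigma$ to the normal velocity and does not
affect $q$. So $\sigma$ has to solve the closed equation
\begin{equation}\label{sigma}
 \dot\sigma=J_\mu(\sigma):=H_\mu(\sigma)
 -c\,\frac{\ell(\sigma)\cdot\nu_\sigma}{\nu_0\cdot\nu_\sigma},
 \qquad\sigma(0)=\rho_0.
\end{equation}

\subsection{Linearization}

Only the derivative at $\mu=0$ is needed.

\begin{lem}\label{Lsym}
The operator $-DJ_0(0)$ is the Fourier multiplier with symbol $3c$ for
$n=0$, $c$ for $|n|=1$, and $c(|n|-1)$ for $|n|\ge2$.
\end{lem}

\begin{proof}
For $\mu=0$ and $\rho=0$ we have $q=b/a$ and
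$u=q(R_0^2-|x|^2)/(2R_0)$. Let $\hat h_0$ be the mean of $h$, and let
$U$ be its harmonic extension to the disk. For $k=h\nu_0$, the function
$u_1$ of Lemma~\ref{Lhad} is
\[
 u_1=qU-2q\hat h_0\,(1-|x|^2/R_0^2).
\]
Since the numerator in \eqref{H} vanishes at $\rho=0$, it follows that
\[
 DH_0(0)h=a\,Dq_0(\gamma_0)(h\nu_0)=-c\,(\Lambda h+4\hat h_0-h).
\]
The additional term in \eqref{sigma} contributes
$-c\,\ell(h)\cdot\nu_0$, and $h\mapsto\ell(h)\cdot\nu_0$ is the
projection onto the modes $n=\pm1$.
\end{proof}

\subsection{Stability Analysis}

Fix $\omega\in(0,c)$. By Lemma~\ref{Lsym}, the operator
$A=-DJ_0(0)-\omega$ satisfies the hypotheses of Lemma~\ref{Llin}. Let
$M$ be its constant and put $Q_\mu=J_\mu-DJ_0(0)$. Then $Q_\mu(0)=0$,
and by continuity there are $\mu_0,r_0>0$ such that
\begin{equation}\label{small}
 \|DQ_\mu(\sigma)\|_{\cL(Y,X)}\le\frac1{8M}\qquad
 \text{for }0\le\mu\le\mu_0,\ \|\sigma\|_Y\le r_0.
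\end{equation}
In terms of $h=e^{\omega t}\sigma$, problem \eqref{sigma} reads
\[
 \dot h+Ah=e^{\omega t}Q_\mu(e^{-\omega t}h),\qquad h(0)=\rho_0.
\]
On the ball $\|h\|_Y\le r_0$, the right-hand side has Lipschitz constant
at most $1/(8M)$ and vanishes at $h=0$. Recall that $M$ does not depend
on $T$. Hence, if $2M\|\rho_0\|_Y\le r_0$, solving the linear problem
with this right-hand side defines a contraction of the closed ball of
radius $2M\|\rho_0\|_Y$ in the space of bounded continuous functions
$\R^+\to Y$. Its fixed point is a global solution of \eqref{sigma} with
$\|\sigma(t)\|_Y\le2Me^{-\omega t}\|\rho_0\|_Y$. The equations
\eqref{z} and \eqref{sigma} then give
\begin{equation}\label{decay}
 \|\sigma(t)\|_Y+\|\dot\sigma(t)\|_X+|\dot z(t)|
 \le Ce^{-\omega t}\|\rho_0\|_Y,\qquad t\ge0.
\end{equation}
So the droplet converges exponentially to a sliding disk. To state this
in the form of \cite{GW}, it remains to change the center of the polar
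coordinates.

\begin{lem}\label{Lcenter}
For small $(z,\sigma)\in\R^2\times Y$ one has
$z+\Gamma_\sigma=\Gamma_\rho$ with a function $\rho=P(z,\sigma)\in Y$
satisfying $\|\rho\|_Y\le C(|z|+\|\sigma\|_Y)$. If $z$ is $C^1$ in time
and $\sigma\in C(\R^+,Y)\cap C^1(\R^+,X)$, then $\rho$ lies in the same
class as $\sigma$, and $\|\dot\rho\|_X\le C(|\dot z|+\|\dot\sigma\|_X)$.
Moreover, there is a smooth map $y$ from a neighborhood of $0$ in $X$
into $\R^2$ with $y(0)=0$ and $\ell(P(y(\sigma),\sigma))=0$.
\end{lem}

\begin{proof}
In complex notation, $z+\gamma_\sigma=(R_0+m)e^{i\chi}$ with
\[
 m=|R_0+\sigma+ze^{-i\theta}|-R_0,\qquad
 \chi=\theta+\arg(R_0+\sigma+ze^{-i\theta}).
\]
The functions $m$ and $\chi-\mathrm{id}$ vanish at $(z,\sigma)=(0,0)$
and depend smoothly on $(z,\sigma)$, both in $Y$ and in $X$. Thus $\chi$
is a diffeomorphism, and
\[
 \rho=m\circ\chi^{-1},\qquad\rho'=\frac{m'}{\chi'}\circ\chi^{-1},\qquad
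 \dot\rho=\Big(\dot m-\frac{m'\dot\chi}{\chi'}\Big)\circ\chi^{-1}.
\]
The chain rule gives $\|f\circ\chi^{-1}\|_X\le C\|f\|_X$. For smooth $f$,
the map $\chi\mapsto f\circ\chi^{-1}$ is continuous in $C^2$. By density,
$f\circ\chi^{-1}\in X$ therefore depends continuously on $f\in X$ and
$\chi-\mathrm{id}\in Y$. This proves the assertions on $\rho$. Finally,
$\ell(\rho)=\frac1\pi\int_\T me^{i\chi}\chi'\,d\theta$ is smooth on a
neighborhood of the origin in $\R^2\times X$, and its derivative in $z$
at the origin is the identity. The implicit function theorem yields $y$.
\end{proof}

\begin{thm}\label{T2}
Assume \eqref{affine} and let $0<\omega<b/R_0$. There is $\mu_0>0$ such
that for each $\mu\in[0,\mu_0]$ there are $r,C>0$ with the following
property. If $\|\rho_0\|_Y\le r$, then \eqref{H} has a unique solution
\[
 \rho\in C(\R^+,Y)\cap C^1(\R^+,X),\qquad\rho(0)=\rho_0.
\]
It satisfies $\|\rho(t)\|_Y\le C\|\rho_0\|_Y$, and the corresponding
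height $u(t,\cdot)$ belongs to $buc^{2+\alpha}(\Omega(t))$. Moreover,
\[
 \Gamma_{\rho(t)}=\bar z(t)+\Gamma_{\bar\rho(t)},\qquad t\ge0,
\]
where $\bar z\in C^1(\R^+,\R^2)$ and
$\bar\rho\in C(\R^+,Y)\cap C^1(\R^+,X)$, the function $\bar\rho(t)$ is
orthogonal to $e^{\pm i\theta}$, and, for some $z_\infty\in\R^2$,
\[
 \|\bar\rho(t)\|_Y+\|\dot{\bar\rho}(t)\|_X+|\bar z(t)-z_\infty|
 \le Ce^{-\omega t}\|\rho_0\|_Y,\qquad t\ge0.
\]
\end{thm}

\begin{proof}
By \eqref{decay}, $|z(t)|\le C\|\rho_0\|_Y$, and $z(t)$ converges at the
rate $e^{-\omega t}$ to a limit $z_\infty$. By Lemma~\ref{Lcenter},
$\rho=P(z,\sigma)$ has the stated regularity and size. It solves
\eqref{H}, since the normal velocity of a family of curves does not
depend on their parametrization. Uniqueness follows from
Lemma~\ref{Lpic} and \eqref{small}, because
$DH_\mu(0)\equiv-A+DQ_\mu(0)$. The regularity of $u$ is given by
Proposition~\ref{Psmooth}. The remaining assertions hold for
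$\bar z=z-y(\sigma)$ and $\bar\rho=P(y(\sigma),\sigma)$, by
\eqref{decay} and Lemma~\ref{Lcenter}.
\end{proof}

This is \cite[Theorem 4.5]{GW}, with the additional information that
every decay rate below $b/R_0$ is achieved once the incline is small
enough.

\begin{thebibliography}{99}

\bibitem{Bau} J.~Baumgarte, Stabilization of constraints and integrals
of motion in dynamical systems, \emph{Comput. Methods Appl. Mech.
Engrg.} 1 (1972), 1--16.

\bibitem{BCP} M.~Ben Amar, L.~J. Cummings, and Y.~Pomeau, Transition of
a moving contact line from smooth to angular, \emph{Phys. Fluids} 15
(2003), 2949--2960.

\bibitem{BT} W.-J. Beyn and V.~Th\"ummler, Freezing solutions of
equivariant evolution equations, \emph{SIAM J. Appl. Dyn. Syst.} 3
(2004), 85--116.

\bibitem{DG} G.~Da Prato and P.~Grisvard, Equations d'\'evolution
abstraites non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura
Appl.} 120 (1979), 329--396.

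\bibitem{EG} J.~Escher and P.~Guidotti, Local well-posedness for a
quasi-stationary droplet model, \emph{Calc. Var. Partial Differential
Equations} 54 (2015), 1147--1160.

\bibitem{FK} W.~M. Feldman and I.~C. Kim, Dynamic stability of
equilibrium capillary drops, \emph{Arch. Ration. Mech. Anal.} 211
(2014), 819--878.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gr} H.~P. Greenspan, On the motion of a small viscous droplet
that wets a surface, \emph{J. Fluid Mech.} 84 (1978), 125--143.

\bibitem{PG1} P.~Guidotti, Equilibria and their stability for a viscous
droplet model, arXiv:1309.7531.

\bibitem{PG2} P.~Guidotti, Domain variations and moving boundary
problems, arXiv:1607.05774.

\bibitem{GW} P.~Guidotti and Ch.~Walker, On a model for a sliding
droplet: Well-posedness and stability of translating circular solutions,
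arXiv:1705.05492 (2017). Statements and numbering refer to this
preprint.

\bibitem{HLS} T.~Y. Hou, J.~S. Lowengrub, and M.~J. Shelley, Removing
the stiffness from interfacial flows with surface tension,
\emph{J. Comput. Phys.} 114 (1994), 312--338.

\bibitem{KM} I.~Kim and A.~Mellet, Liquid drops sliding down an inclined
plane, \emph{Trans. Amer. Math. Soc.} 366 (2014), 6119--6150.

\bibitem{Lun} A.~Lunardi, \emph{Analytic Semigroups and Optimal
Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MW1} B.-V. Matioc and Ch.~Walker, A potential theory approach
to the capillarity-driven Hele-Shaw problem, arXiv:2508.15491.

\bibitem{MW2} B.-V. Matioc and Ch.~Walker, Linearized stability of
non-isolated equilibria of quasilinear parabolic problems in
interpolation spaces, arXiv:2603.03833.

\bibitem{MRS} Y.~Mori, A.~Rodenberg, and D.~Spirn, Well-posedness and
global behavior of the Peskin problem of an immersed elastic filament in
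Stokes flow, arXiv:1704.08392.

\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal
Maps}, Springer, 1992.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
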